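# A short proof that $\mathrm{SL}_n(\mathbb Z)$ has minimal covolume in $\mathrm{SL}_n(\mathbb R)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thilmany proved that for $n\ge3$, the lattices of minimal covolume in $\mathrm{SL}_n(\mathbb R)$ are the images of $\mathrm{SL}_n(\mathbb Z)$ under automorphisms. We give a proof that uses no table of number fields and no machine computation. One inequality between the discriminant and the class number excludes all fields of definition other than $\mathbb Q$, for every $n$.

## 1. Introduction

### 1.1. A brief history

Siegel [S] found that the smallest covolume in $\mathrm{SL}_2(\mathbb R)$ comes from the $(2,3,7)$-triangle group, which is uniform. Lubotzky [L] showed that over a field of Laurent series the minimum is attained by a non-uniform lattice, and asked which behaviour is typical. Salehi Golsefidy [SG] extended Lubotzky's result to most Chevalley groups. The case of $\mathrm{SL}_n(\mathbb R)$, $n\geq3$, was settled by Thilmany [Th]. Džambić, Holm and Köhl [DHK] later adapted his method to $\mathrm{Sp}_{2n}(\mathbb R)$.

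Thilmany's proof is the only one known to us. Its hard part is the exclusion of unitary groups over totally real fields. The Brauer–Siegel inequality, Zimmert's regulator bound and several entries of Odlyzko's tables first leave a finite list of fields. These are then eliminated individually, using databases of number fields and certified class number computations. We show that no such list is needed.

### 1.2. Outline

We prove Thilmany's theorem in the following form.

**Theorem.** *Let $n\ge3$, and let $\Gamma$ be a lattice in $\mathrm{SL}_n(\mathbb R)$ whose covolume is at most that of $\mathrm{SL}_n(\mathbb Z)$. Then some algebraic automorphism of $\mathrm{SL}_n(\mathbb R)$ carries $\Gamma$ onto $\mathrm{SL}_n(\mathbb Z)$.*

Automorphisms preserve Haar measure, so the minimal covolume exists and is attained exactly by these lattices.

In sections 2 and 3, we attach to $\Gamma$ a group $G$ over a totally real field $k$ of degree $m$, a quadratic algebra $l/k$, and a principal arithmetic subgroup $\Lambda$. Prasad's formula gives the covolume of $\Lambda$. In section 4, we bound $[\Gamma:\Lambda]$ using reduced norms, without Galois cohomology.

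The main step is section 5. When $l$ is a field, its discriminant and class number satisfy
$$\log (D_l^2/h_l)\ \ge\ 8.7\,(m-1)+2 .$$
This inequality, proved in the appendix, forces $k=\mathbb Q$ for $n=3$ and $n=4$, and larger $n$ follow by monotonicity. The groups over $\mathbb Q$ are treated in sections 6 to 8.

### 1.3. Attributions

The overall plan is that of [Th], and rests on Prasad [P] and Borel–Prasad [BP]. Section 4 is an explicit version of the index estimates of Rohlfs [R], [BP, §§2, 5], [PY, §2.3] and [MS, §4]. For $n=3$, the local factors of section 3 are listed in [PY, §2.5].

Applying discriminant bounds to a Hilbert class field is a classical device (see [Mas]), and Thilmany uses it for $n=3$. Our contribution is to extract from it the uniform inequality above, with test functions whose integrals can be handled by hand, and to reduce every $n$ to that inequality. No result of [Th] is used.

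### 1.4. Notation and preliminaries

- For a number field $K$, we write $D_K$ for the absolute value of the discriminant, $h_K$ for the class number and $U_K$ for the unit group.
- Finite places are identified with valuations having value group $\mathbb Z$. For a finite place $v$ of $k$, the residue field has $q_v$ elements, and $\widehat k_v$ is the maximal unramified extension of $k_v$.
- $\tilde n=\gcd(n,2)$.
- $V_n=\prod_{i=2}^n (i-1)!/(2\pi)^i$ and $z(q)=\prod_{i=2}^n(1-q^{-i})^{-1}$.
- For Bruhat–Tits theory we refer to [Ti].

## 2. The setting

Let $\Gamma$ be as in the theorem. Margulis' arithmeticity theorem [Mar] provides a number field $k$, a real place $v_0$, and a simply connected $k$-group $G$ with a $k_{v_0}$-isomorphism $G\cong\mathrm{SL}_n$, such that:

- $G(k_v)$ is compact at every archimedean place $v\neq v_0$;
- $\Gamma$, viewed in $G(k_{v_0})$, is commensurable with $G(\mathcal O_k)$.

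The image $\overline\Gamma$ of $\Gamma$ in the adjoint group $\overline G$ lies in $\overline G(k)$ [BP, prop. 1.2]. Put $m=[k:\mathbb Q]$.

By the classification [KMRT, thm. 26.9], $G=\mathrm{SU}(A,*)$. Here $A$ is a central simple algebra of degree $n$ over a quadratic étale $k$-algebra $l$, and $*$ is an involution that is non-trivial on $l$. Write $N$ for the norm of $l/k$, and put
$$\lambda(g)=g^*g,\qquad H=\{g\in A^\times : \lambda(g)\in k^\times\}.$$
Then $\overline G(k)=H/l^\times$, and $G(k)$ consists of the $g\in H$ with $\lambda(g)=\mathrm{Nrd}\,g=1$. For $g\in H$ and $y\in l^\times$,
$$N(\mathrm{Nrd}\,g)=\lambda(g)^n,\qquad \mathrm{Nrd}\,y=y^n,\qquad \lambda(y)=N(y). \tag{1}$$

If an archimedean place $v$ splits in $l$, then $G(k_v)$ is $\mathrm{SL}_n(\mathbb R)$, $\mathrm{SL}_{n/2}(\mathbb H)$ or $\mathrm{SL}_n(\mathbb C)$. None of these is compact, as $n\ge3$. So at each archimedean $v\ne v_0$ we have $k_v=\mathbb R$ and $l\otimes k_v=\mathbb C$, and $*$ is the adjunction for a definite hermitian form. In particular, $\lambda(g)$ is positive at these places. The place $v_0$ splits in $l$, because $G$ splits there. This leaves two cases.

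- *Inner case:* $k=\mathbb Q$, $l=\mathbb Q\times\mathbb Q$, and $G=\mathrm{SL}_1(B)$ for a central simple $\mathbb Q$-algebra $B$ that splits over $\mathbb R$. By the places of $l$ we mean those of its two factors.
- *Outer case:* $k$ is totally real, and $l$ is a field of signature $(2,m-1)$.

Let $v$ be a finite place. Being commensurable with the image of $G(\mathcal O_k)$, the group $\overline\Gamma$ has bounded orbits in the building of $G(k_v)$. It therefore fixes a point $x_v$. For almost all $v$, we have $\overline\Gamma\subset\overline G(\mathcal O_v)$, and we take for $x_v$ the hyperspecial vertex with stabilizer $G(\mathcal O_v)$ [Ti, 3.9]. Recall that $x_v$ is *hyperspecial* when $G$ splits over $\widehat k_v$ and $x_v$ is a vertex of the building of $\mathrm{SL}_n(\widehat k_v)$.

The stabilizer $P_v$ of $x_v$ in $G(k_v)$ is a parahoric subgroup. The group
$$\Lambda=G(k)\cap\prod_v P_v$$
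is normalized by $\Gamma$ and commensurable with it, so $\Gamma\Lambda$ is a lattice. If the theorem holds for $\Gamma\Lambda$, then comparing covolumes gives $\Gamma=\Gamma\Lambda$. We may thus assume that $\Lambda\subset\Gamma$.

## 3. Prasad's volume formula

Normalize the Haar measure $\mu$ as in [P], so that the corresponding measure on the compact real form has mass $1$. Since $G$ has Tamagawa number $1$, [P, thm. 3.7] reads
$$\mu(G(k_{v_0})/\Lambda)=D_k^{(n^2-1)/2}\,d^{\,s/2}\,V_n^m\prod_{v\text{ finite}} e(P_v). \tag{V}$$
In the inner case $d=1$, and in the outer case $d=D_l/D_k^2\ge1$. The exponent $s$ is $\frac12(n-1)(n+2)$ for odd $n$ and $\frac12(n-2)(n+1)$ for even $n$. In particular, $s\ge\max(5,n+1)$.

Every local factor satisfies $e(P_v)>1$ [P, prop. 2.10(iv)]. If $v$ is unramified in $l$, then
$$e(P_v)=\frac{q_v^{(\dim M_v+n^2-1)/2}}{\#M_v(\mathbb F_{q_v})},$$
where $M_v$ is the reductive quotient of the special fibre of the group scheme attached to $P_v$.

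**3.1. Lemma.** *Let $v$ be a finite place and $q=q_v$.*

1. *Suppose $v$ splits in $l$. If $x_v$ is hyperspecial, then $e(P_v)=z(q)$. Otherwise $e(P_v)\ge n\,z(q)$, with equality only if $q=2$ and $G$ is not split over $k_v$.*
2. *If $v$ is inert in $l$ and $x_v$ is not hyperspecial, then $e(P_v)\ge\tilde n$.*

*Proof.* 1. Here $G(k_v)=\mathrm{SL}_{n/\delta}(\mathfrak D)$ for a division algebra $\mathfrak D$ of degree $\delta$, and $P_v$ is the stabilizer of a lattice chain of some type $n_1+\dots+n_r=n/\delta$. The point $x_v$ is hyperspecial exactly when $\delta=r=1$.

The group $M_v$ has dimension $\delta\sum n_i^2-1$. Its rational points form the kernel of the surjection $\prod_i\mathrm{GL}_{n_i}(\mathbb F_{q^\delta})\to\mathbb F_q^\times$ given by the product of the norms of the determinants. Inserting the orders of these groups, we get
$$\frac{e(P_v)}{z(q)}=\frac{\prod_{j=1}^n(q^j-1)}{\prod_{i=1}^r\prod_{j=1}^{n_i}(q^{\delta j}-1)} .$$

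If $\delta=1$, this is the number of flags of type $(n_1,\dots,n_r)$ in $\mathbb F_q^n$. It is $1$ for $r=1$, and exceeds $\binom n{n_1}\ge n$ for $r>1$.

If $\delta>1$, the denominator is at most $\prod_{j=1}^{n/\delta}(q^{\delta j}-1)$. Since $\delta\nmid n-1$, the ratio is at least $q^{n-1}-1\ge 2^{n-1}-1\ge n$, and it exceeds $n$ when $q>2$.

2. The group $G$ splits over $\widehat k_v$, and $x_v$ is not a vertex there. So over $\overline{\mathbb F}_q$, the group $M_v$ is a proper Levi subgroup of $\mathrm{SL}_n$. It has rank $n-1$ and dimension at most $n^2-1-2(n-1)$.

The order formula for finite reductive groups [C, §2.9] gives
$$\#M_v(\mathbb F_q)=q^{\dim M_v}\prod_{i=1}^{n-1}(1-\epsilon_iq^{-d_i}),\qquad |\epsilon_i|=1,\quad d_i\geq1.$$
Hence $e(P_v)\ge q^{n-1}(1+1/q)^{1-n}\ge(4/3)^{n-1}\ge\tilde n$. ∎

In particular, the covolume of $\mathrm{SL}_n(\mathbb Z)$ is $V_n\prod_pz(p)=V_n\prod_{i=2}^n\zeta(i)$. We also note that
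$$\log\prod_{i=2}^n\zeta(i)<\sum_{i\ge2}(\zeta(i)-1)=\sum_{j\ge2}\frac1{j(j-1)}=1. \tag{2}$$

## 4. An upper bound on the index

Let $\Delta$ be the preimage of $\overline\Gamma$ in $H$. The kernel of $\Gamma\to\overline\Gamma$ is contained in $\{\pm1\}$ and lies in $\Lambda$, so
$$[\Gamma:\Lambda]=[\Delta:l^\times\Lambda].$$
We shall use two properties of $\Delta$.

- (a) $\Delta\cap G(k)=\Lambda$, because $\Delta$ fixes every $x_v$.
- (b) For $g\in\Delta$, the element $\mathrm{Nrd}\,g$ is an $n$-th power in $l\otimes k_{v_0}=\mathbb R\times\mathbb R$, because $g\in(l\otimes k_{v_0})^\times G(k_{v_0})$.

### 4.1. The finite places

For each finite place $v$, consider the homomorphism
$$\nu_v:\Delta\to\prod_{w\mid v}\mathbb Z/n\mathbb Z,\qquad g\mapsto\big(w(\mathrm{Nrd}\,g)\big)_{w\mid v}.$$
Let $j_v$ be the order of its image, and put $\Delta_0=\bigcap_v\ker\nu_v$. Then $\Delta_0\supset l^\times\Lambda$ and $[\Delta:\Delta_0]\le\prod_vj_v$.

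By (1), $v(N(\mathrm{Nrd}\,g))$ is divisible by $n$. This valuation is $w(\mathrm{Nrd}\,g)+\bar w(\mathrm{Nrd}\,g)$, $2w(\mathrm{Nrd}\,g)$ or $w(\mathrm{Nrd}\,g)$, according as $v$ is split, inert or ramified. In these three cases we get respectively
$$j_v\le n,\qquad j_v\le\tilde n,\qquad j_v=1.$$

Moreover, $j_v=1$ if $x_v$ is hyperspecial. Indeed, each $w\mid v$ is then induced by a map $l\to\widehat k_v$, under which $g\in\Delta$ becomes an element of $\mathrm{GL}_n(\widehat k_v)$ fixing a vertex. Such an element maps a lattice to a scalar multiple of itself, so the valuation of its determinant is divisible by $n$.

Together with lemma 3.1 and $e(P_v)>1$, this gives
$$e(P_v)\ge j_v\ \text{ for all }v,\qquad e(P_v)\ge j_v\,z(q_v)\ \text{ for split }v. \tag{3}$$

### 4.2. The inner case

We claim that $\Delta_0=l^\times\Lambda$. Let $g\in\Delta_0$. By (b) and the definition of $\Delta_0$, both components of $\mathrm{Nrd}\,g$ are $n$-th powers in $\mathbb Q$. After multiplying $g$ by an element of $l^\times$, we may assume $\mathrm{Nrd}\,g=1$. Then $\lambda(g)^n=1$. If $\lambda(g)=-1$, then $n$ is even, and we multiply $g$ further by $(1,-1)$. Now $g\in G(k)$, so $g\in\Lambda$ by (a). Therefore
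$$[\Gamma:\Lambda]\le\prod_pj_p. \tag{4}$$

### 4.3. The outer case

Put
$$\Delta_1=\{g\in\Delta:\mathrm{Nrd}\,g\in U_l\},\qquad \Delta_2=\{g\in\Delta_1:\lambda(g)=1\}.$$
We bound the three steps of the chain $\Delta_0\supset l^\times\Delta_1\supset l^\times\Delta_2\supset l^\times\Lambda$.

(i) For $g\in\Delta_0$, the ideal $(\mathrm{Nrd}\,g)$ is the $n$-th power of a unique fractional ideal of $l$. Taking the class of the latter defines a homomorphism with kernel $l^\times\Delta_1$. The first index is thus at most $h_l$.

(ii) Let $U^+$ be the group of units of $k$ that are positive at all archimedean $v\ne v_0$. By (1), $\lambda$ induces a homomorphism $\Delta_1\to U^+/N(U_l)$, whose kernel is $U_l\Delta_2$. We have $N(U_l)\supset U_k^2$ and $[U_k:U_k^2]=2^m$, and $-1\notin U^+$ if $m\ge2$. So the target is a $2$-group of order at most $2^{\max(1,m-1)}$. By (1), the image is killed by $n$. The second index is thus at most $\tilde n^{\max(1,m-1)}$.

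(iii) Let $U^1$ be the kernel of $N:U_l\to U_k$. These two unit groups have ranks $m$ and $m-1$, and $l$ has a real place, so $U^1\cong\{\pm1\}\times\mathbb Z$. The reduced norm induces a homomorphism $\Delta_2\to U^1/(U^1)^n$, whose kernel is $U^1\Lambda$ by (a). The target has order $n\tilde n$. When $n$ is even, (b) shows that the image misses the class of $-1$. The third index is thus at most $n$.

Altogether,
$$[\Gamma:\Lambda]\le n\,\tilde n^{\max(1,m-1)}\,h_l\prod_vj_v.$$
By (V) and (3), the covolume of $\Gamma$ is at least $R\,V_n$, where
$$R=\frac{D_k^{(n^2-1)/2}\,d^{\,s/2}\,V_n^{m-1}}{n\,\tilde n^{\max(1,m-1)}\,h_l}.$$
The hypothesis on $\Gamma$ and (2) therefore imply that, in the outer case,
$$\log R<1. \tag{5}$$

## 5. The field of definition is $\mathbb Q$

Suppose that $t=m-1\ge1$, so that we are in the outer case. Lemma A.2 gives
$$\log(D_l^2/h_l)\ge8.7\,t+2,\qquad D_k\ge5^t .$$
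We shall contradict (5).

Let $n=3$. We have $D_k^4d^{5/2}\ge D_l^2$ and $\log(1/V_3)=\log(16\pi^5)<8.5$. Hence
$$\log R\ge(8.7\,t+2)-8.5\,t-\log3>1 .$$

Let $n\ge4$. Since $s\ge5$, we have $R\ge R_n$, where
$$R_n=\frac{D_k^{(n^2-1)/2}\,d^{5/2}\,(V_n/2)^t}{n\,h_l}.$$
For $n=4$, we use
$$D_k^{15/2}d^{5/2}/h_l=D_k^{5/2}D_l^{5/2}/h_l\ge D_k^{5/2}(D_l^2/h_l)^{5/4}.$$
As $\frac52\log5>4$ and $\log(2/V_4)=\log((2\pi)^9/6)<14.75$, we obtain
$$\log R_4\ge4t+\tfrac54(8.7\,t+2)-14.75\,t-\log4=0.125\,t+2.5-\log 4>1 .$$
For $n\ge5$,
$$\frac{R_n}{R_{n-1}}\ge\frac45\,b_n^{\,t},\qquad\text{where } b_n=5^{n-1/2}\,\frac{(n-1)!}{(2\pi)^n}.$$
We have $b_5>3$ and $b_{n+1}/b_n=5n/2\pi>1$. So $R_n\ge R_4$ for all $n\ge4$.

Thus (5) fails for every $n\ge3$, and $k=\mathbb Q$.

## 6. The group $G$ is an inner form

Suppose we are still in the outer case. Then $l$ is real quadratic and $d=D_l\ge5$.

By Minkowski's bound, each ideal class of $l$ contains an integral ideal of norm at most $X=\sqrt{D_l}/2$. The number of ideals of norm $a$ is at most the number of divisors of $a$. Hence
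$$h_l\le\#\{(b,c)\in\mathbb Z_{>0}^2:bc\le X\}\le X^2=D_l/4.$$
Since $s\ge n+1$, it follows that
$$R\ge\frac{2D_l^{s/2-1}}{n}\ge\frac{2\cdot5^{(n-1)/2}}n\ge\frac{10}3 .$$
This contradicts (5). So $G=\mathrm{SL}_1(B)$ over $\mathbb Q$.

## 7. The group $G$ is split and every $x_p$ is hyperspecial

By (V), (4) and the hypothesis on $\Gamma$,
$$1\ \ge\ \frac{\mu(\mathrm{SL}_n(\mathbb R)/\Gamma)}{\mu(\mathrm{SL}_n(\mathbb R)/\mathrm{SL}_n(\mathbb Z))}\ \ge\ \prod_p\frac{e(P_p)}{j_p\,z(p)} .$$
Every prime splits in $l=\mathbb Q\times\mathbb Q$, so every factor is at least $1$ by (3). All factors are therefore equal to $1$.

As $j_p\le n$, lemma 3.1 now shows that $x_p$ is hyperspecial, unless $p=2$ and $B$ is not split over $\mathbb Q_2$. In particular, $B$ splits at every odd prime, and it also splits over $\mathbb R$. The local invariants of $B$ sum to zero, so $B$ splits at $2$ as well. Hence every $x_p$ is hyperspecial, and $B\cong\mathrm M_n(\mathbb Q)$ by the Albert–Brauer–Hasse–Noether theorem.

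## 8. Conclusion

All the $j_p$ are now equal to $1$, so $\Gamma=\Lambda$ by (4).

Identify $G$ with $\mathrm{SL}_n$ over $\mathbb Q$. Each $P_p$ is the stabilizer of a $\mathbb Z_p$-lattice $L_p\subset\mathbb Q_p^n$, and we may take $L_p=\mathbb Z_p^n$ for almost all $p$. The $L_p$ are then the completions of a single $\mathbb Z$-lattice $L\subset\mathbb Q^n$, and $\Lambda=\mathrm{SL}(L)$.

A basis of $L$ gives an isomorphism $G\to\mathrm{SL}_n$ that maps $\Lambda$ onto $\mathrm{SL}_n(\mathbb Z)$. Composing it with the isomorphism $\mathrm{SL}_n\cong G$ over $\mathbb R$ from section 2, we obtain an algebraic automorphism of $\mathrm{SL}_n(\mathbb R)$ that carries $\Gamma$ onto $\mathrm{SL}_n(\mathbb Z)$. The theorem is proved. ∎

## A. Appendix: Bounds for section 5

We use the unconditional discriminant inequality of Odlyzko, Poitou and Serre ([Po]; see also [O, §2]).

*Let $f\ge0$ be a smooth even function on $\mathbb R$ with $f(0)=1$ and non-negative Fourier transform, such that $f$ and $f'$ decay exponentially. If $K$ is a number field of degree $n_K$ with $r_1$ real places, then*
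$$\log D_K\ge n_K\Big(\gamma+\log4\pi-\int_0^\infty\frac{1-f(x)}{\sinh x}\,dx\Big)+r_1\int_0^\infty\frac{f(x)\,dx}{2\cosh^2(x/2)}-4\int_0^\infty f(x)\,dx .$$

This is Weil's explicit formula for the function $f(x)/\cosh(x/2)$, with the non-negative sums over zeros and primes discarded. Here $\gamma$ is Euler's constant, and $\gamma+\log4\pi=3.10823\ldots$

**A.1. Lemma.** *Every number field $K$ satisfies*
$$\log D_K\ge2.19\,n_K+0.45\,r_1-4.27, \tag{6}$$
$$\log D_K\ge3.1\,n_K-800. \tag{7}$$

*Proof.* For $a>0$, take $f(x)=\cosh(x/2)^{-2a}$. Substituting $y=\exp x$ turns its Fourier transform at $\xi$ into the beta integral
$$4^a\int_0^\infty\frac{y^{a+i\xi-1}}{(1+y)^{2a}}\,dy=4^a\,\frac{|\Gamma(a+i\xi)|^2}{\Gamma(2a)}>0 ,$$
so $f$ is admissible. With $u=\tanh(x/2)$, the inequality becomes
$$\log D_K\ge n_K\Big(\gamma+\log4\pi-\int_0^1\frac{1-(1-u^2)^a}u\,du\Big)+r_1\int_0^1(1-u^2)^a\,du-8\int_0^1(1-u^2)^{a-1}du .$$

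For $a=3$, the three integrals are $\frac{11}{12}$, $\frac{16}{35}$ and $\frac8{15}$. This gives (6).

For $a=\frac1{100}$, the first integral is at most
$$-a\int_0^1\log(1-u^2)\,\frac{du}u=\frac{\pi^2}{1200}<0.00823.$$
The second is positive, and the third is at most $\int_0^1(1-u)^{a-1}du=100$. This gives (7). ∎

**A.2. Lemma.** *Let $m\ge2$.*

1. *A totally real field $k$ of degree $m$ satisfies $D_k\ge5^{m-1}$.*
2. *A field $l$ of signature $(2,m-1)$ satisfies $\log(D_l^2/h_l)\ge8.7\,m-6.7$.*

*Proof.* 1. Real quadratic fields have discriminant at least $5$. For $m\ge3$, (6) gives $\log D_k\ge2.64\,m-4.27\ge(m-1)\log5$.

2. Write $h=h_l$. The Hilbert class field $K$ of $l$ is an extension of degree $h$, unramified at all places, finite and infinite. So $n_K=2mh$, $r_1=2h$ and $D_K=D_l^h$.

Suppose $h\le1000$. Inequality (6) for $K$ gives $\log D_l\ge4.38\,m+0.9-4.27/h$, whence
$$\log(D_l^2/h)\ge8.76\,m+1.8-\Big(\frac{8.54}h+\log h\Big).$$
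The expression in parentheses is convex in $\log h$, and is at most $8.54$ at both $h=1$ and $h=1000$. So the right-hand side is at least $8.76\,m-6.74\ge8.7\,m-6.7$.

Suppose $h>1000$. Inequality (7) for $K$ gives
$$\log D_l\ge6.2\,m-0.8.$$
By Minkowski's bound, each ideal class of $l$ contains an integral ideal of norm at most
$$X=\Big(\frac4\pi\Big)^{m-1}\frac{(2m)!}{(2m)^{2m}}\sqrt{D_l}.$$
Each such ideal contributes at least $X^{-2}$ to $\zeta_l(2)$, so $h\le X^2\zeta_l(2)\le X^2(\pi^2/6)^{2m}$. Using $j!\le j^{j+1/2}\mathrm e^{1-j}$ with $j=2m$, we get
$$\frac h{D_l}\le\frac{\pi^2\mathrm e^2}8\,m\,\Big(\frac{2\pi}{3\mathrm e^2}\Big)^{2m}\le10\,m\,\mathrm e^{-2.52\,m}.$$
Finally, $\log(m/50)\le m/50-1$ gives $\log(10m)\le0.02\,m+5.3$. Therefore
$$\log(D_l^2/h)=\log D_l+\log(D_l/h)\ge8.72\,m-0.8-\log(10m)\ge8.7\,m-6.1 .\qquad∎$$
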